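\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}
\newcommand*{\C}{\mathbb C}
\newcommand*{\R}{\mathbb R}
\newcommand*{\FF}{\mathbb F}
\newcommand*{\K}{\mathcal K}
\newcommand*{\M}{\mathcal M}
\newcommand*{\Y}{\mathcal Y}
\newcommand*{\Hi}{\mathcal H}
\newcommand*{\un}{\mathrm u}
\newcommand*{\red}{\mathrm r}
\newcommand*{\id}{\mathrm{id}}
\newcommand*{\SO}{\mathrm{SO}}
\newcommand*{\SL}{\mathrm{SL}}
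\newcommand*{\eps}{\varepsilon}
\newcommand*{\ip}[2]{\langle#1,#2\rangle}

\begin{document}
\title[Symmetric imprimitivity for exotic norms]{Symmetric imprimitivity for exotic crossed products by non-amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buss and Echterhoff proved a symmetric imprimitivity theorem for weakly proper actions of $G\times H$ under a compatibility condition on the crossed-product norms. For two non-amenable groups they verified this condition only for the universal and the reduced norms. We prove it for the reduced norm of a group acting properly on a tree together with the exotic $L^p$-norms of a simple Lie group with property (T), in an explicit range of $p$. For $\SO_0(n,2)$, $n\ge4$, this range is $p\le 2n/(n-1)$, and it is optimal. In contrast, if both groups are free, or belong to a much larger class, the theorem holds only when both norms are universal or both are reduced. This answers two questions of Buss and Echterhoff in the negative. We also give a version of the theorem for every norm on $G\times H$.
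\end{abstract}
\maketitle

\section{Introduction}

Let $G$ and $H$ be locally compact groups with commuting proper actions on a space $X$. Let $A$ be a weak $X\rtimes(G\times H)$-algebra, that is, a $G\times H$-algebra with an equivariant nondegenerate homomorphism $C_0(X)\to\M(A)$. Let $\mu$ and $\nu$ be crossed-product norms for $G$ and $H$ in the sense of Kaliszewski, Landstad and Quigg \cite{KLQ}, with generalized fixed-point algebras $A^G_\mu$ and $A^H_\nu$. The symmetric imprimitivity theorem of Buss and Echterhoff \cite[Theorems 5.14 and 5.24]{BE} completes $A_c=C_c(X)\cdot A\cdot C_c(X)$ to a partial equivalence bimodule. For saturated actions, in particular for free actions on $X$, it gives a Morita equivalence
\begin{equation}\label{eq-SI}
A^G_\mu\rtimes_\nu H\sim_M A^H_\nu\rtimes_\mu G.
\end{equation}
The hypothesis is that $\mu$ and $\nu$ belong to a \emph{compatible triple} $(\mu,\kappa,\nu)$. This means that $\kappa$ is a norm for $G\times H$ and that, canonically,
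\begin{equation}\label{eq-comp}
(B\rtimes_\mu G)\rtimes_\nu H=B\rtimes_\kappa(G\times H)=(B\rtimes_\nu H)\rtimes_\mu G
\end{equation}
for all $G\times H$-algebras $B$. It is verified in \cite{BE} when both norms are universal, when both are reduced, and when one group is amenable. So for two non-amenable groups no exotic norm is covered. Buss and Echterhoff ask whether every norm for $G$ belongs to a compatible triple, and whether a norm and its restriction to a closed subgroup always do \cite[Question 5.27]{BE}. Exotic crossed products have been studied a good deal since (see \cite{BEW1,KSSS}), but we know of no progress on these questions.

Our main result gives exotic compatible triples for non-amenable groups. Let $G$ act properly on a locally finite tree. Let $H$ be a simple Lie group with property (T) and integrability exponent $q$ (see \S5), and let $\nu_p$ be its $L^p$-norm, which is exotic for $2<p<\infty$. Theorem~\ref{thm-main} shows that \eqref{eq-SI} and \eqref{eq-comp} hold for the reduced norm of $G$ and $\nu_p$ whenever
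\[
p\le \frac{2q}{q-1}.
\]
The same is true for lattices in $H$. The bound cannot be improved. For $G=\FF_2$, $H=\SO_0(n,2)$ with $n\geq4$, and $2<p<\infty$, the symmetric imprimitivity theorem holds for $(\mu,\nu_p)$ if and only if $\mu$ is reduced and $p\le 2n/(n-1)$ (Theorem~\ref{thm-sharp}).

For many other groups the list in \cite{BE} turns out to be complete. Suppose that $G$ and $H$ are non-amenable and that each contains a co-amenable discrete free subgroup or is some $\SO_0(n,1)$. Then the theorem holds if and only if both norms are universal or both are reduced (Corollary~\ref{cor-class}). For arbitrary non-amenable groups, a universal norm can only be paired with a universal norm. Both questions of Buss and Echterhoff thus have negative answers. The failure occurs already for free actions and $A=C_0(X)$, and then no bimodule at all implements \eqref{eq-SI} (Theorem~\ref{thm-fail}). We do not obtain a classification for all pairs of groups.

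Several tools come from elsewhere. The Bernoulli cocycle of \S4 was used by Berendschot and Vaes \cite{BV} to embed $\FF_2$ measurably into non-amenable groups; our observation is that a non-universal norm can be made to pull back to the reduced norm along it. Playing property (T) against the Haagerup property goes back, for von Neumann algebras, to Connes and Jones \cite{CJ} and Popa \cite{Po}. Uniqueness of boundary maps for tempered representations of free groups was studied by Kuhn and Steger \cite{KS}. The extremal role of $\SO(n,1)\subseteq\SO(n,2)$ appears, for growth of discrete subgroups, in work of Fr\k{a}czyk and Oh \cite{FO}.

After the preliminaries, we show in \S3 that the theorem holds for $(\mu,\nu)$ exactly when the outer terms of \eqref{eq-comp} agree, and we give a version for every $\kappa$. That section is a formal consequence of the methods of \cite{BE}. The obstructions are proved in \S4 and the new compatible triples are constructed in \S5.

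\section{Preliminaries}

\subsection{Crossed-product norms}
All groups are second countable and all representations are nondegenerate. We identify a covariant representation $\sigma=(\pi,u)$ of $(B,G)$ with its integrated form. For a nonzero unitary representation $v$ of $G$ put $\sigma\otimes v=(\pi\otimes1,u\otimes v)$ and
\[
\|f\|_\mu=\sup\nolimits_\sigma\|(\sigma\otimes v)(f)\|,\qquad f\in C_c(G,B).
\]
We call $\mu$ the \emph{norm for $G$ given by $v$}. By \cite[Proposition 2.2]{BE} these are exactly the norms of \cite{KLQ}. One can always take for $v$ a faithful representation of $C^*_\mu(G)=\C\rtimes_\mu G$ on a separable space. A norm is \emph{exotic} if it is neither the universal norm $\un$ nor the reduced norm $\red$. The \emph{$L^p$-norm} is given by the sum of the cyclic representations of all positive definite functions in $L^p$; its group algebra is that of Brown and Guentner \cite{BG}.

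These crossed products are functorial for equivariant homomorphisms into multiplier algebras and preserve equivariant Morita equivalence \cite[Lemmas 2.3 and 2.8]{BE}. Green's imprimitivity theorem holds for the norms given by $v$ and by its restriction to a closed subgroup \cite[Theorem 5.12]{BE}.

A \emph{density} is a function $0\le m\in C_c(G)$ with integral $1$. It is \emph{symmetric} if $m=m^*$. If $\|m\|_\mu=1$ for all densities, the Hulanicki--Reiter argument shows that the trivial representation factors through $C^*_\mu(G)$, so $\mu=\un$. Hence for $\mu\ne\un$, taking powers of $m^**m$, we find symmetric densities of arbitrarily small $\mu$-norm.

\begin{definition}
Norms $\mu$ for $G$ and $\nu$ for $H$ \emph{commute} if, for every $G\times H$-algebra $B$, the algebras $(B\rtimes_\mu G)\rtimes_\nu H$ and $(B\rtimes_\nu H)\rtimes_\mu G$ induce the same norm on $C_c(G\times H,B)$.
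\end{definition}

We call $\sigma$ \emph{tempered} if it factors through $B\rtimes_\red G$. If $\Sigma$ is a representation of $(B,G\times H)$, then $\Sigma_G$ denotes its restriction to $(B,G)$. Representations of $G$ or $H$ are also viewed as representations of $G\times H$.

\begin{lemma}\label{lem-red}
Let $\nu$ be given by $w$ and let $\kappa$ be given by $\lambda_G\otimes w$. Then $(B\rtimes_\nu H)\rtimes_\red G=B\rtimes_\kappa(G\times H)$ for all $B$, and the following are equivalent:
\begin{enumerate}
\item $\red$ and $\nu$ commute;
\item $(\red,\kappa,\nu)$ is compatible;
\item $\Sigma\otimes w$ factors through $B\rtimes_\kappa(G\times H)$ whenever $\Sigma_G$ is tempered.
\end{enumerate}
\end{lemma}
\begin{proof}
If $\Sigma$ is faithful on $B\rtimes_\un(G\times H)$, then $\Sigma\otimes w$ is a covariant representation of $(B\rtimes_\nu H,G)$ which is faithful on $B\rtimes_\nu H$. Fell absorption gives the first claim. The norm of $(B\rtimes_\red G)\rtimes_\nu H$ is the supremum over all $\Sigma\otimes w$ with $\Sigma_G$ tempered. These include all $\Sigma'\otimes\lambda_G\otimes w$, so this norm dominates $\kappa$, and (3) is the reverse inequality.
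\end{proof}

\subsection{Tempered representations}
Call $\sigma$ \emph{subregular} if it embeds into a regular representation $\Ind\pi'$ on some $L^2(G,\Hi')$. The closed span of subregular (resp.\ tempered) subrepresentations is again subregular (resp.\ tempered). The next lemma adapts the classical square-integrability criterion and an argument of Cowling, Haagerup and Howe \cite{CHH}.

\begin{lemma}\label{lem-int}
Let $\sigma=(\pi,u)$ act on $\Hi$, let $x=x^*\in\pi(B)'$, and put $S\zeta(g)=xu_g^{-1}\zeta$.
\begin{enumerate}
\item If $S\zeta\in L^2(G,\Hi)$ for a total set of $\zeta$, then $x\Hi$ lies in a subregular subrepresentation.
\item If $\limsup_n(\int_{C^n}\|S\zeta(g)\|^2dg)^{1/n}\le1$ for a total set of $\zeta$ and all compact $C\subseteq G$, then $x\Hi$ lies in a tempered subrepresentation.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) On its maximal domain, $S$ is a closed, densely defined intertwiner from $\sigma$ to $\Ind\pi$. Its polar part embeds $(\ker S)^\perp$, which contains $x\Hi$ because $\ker S\subseteq\ker x$.

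(2) Let $\theta\in C_c(G,\Hi)$ and $\zeta'=\int u_gx\theta(g)\,dg$. For $f=f^*\in C_c(G,B)$ we have
\[
\ip{\zeta'}{\sigma(f)^n\zeta}=\int\ip{(\Ind\pi(f)^n\theta)(g)}{S\zeta(g)}\,dg,
\]
so $\limsup|\ip{\zeta'}{\sigma(f)^n\zeta}|^{1/n}\le\|f\|_\red$ for $\zeta$ in the total set. By Stieltjes inversion, a compactly supported complex measure on $\R$ with such moments is supported in $[-\|f\|_\red,\|f\|_\red]$. Thus $\zeta'$ lies in the spectral subspace of $\sigma(f)$ for this interval, and $\|\sigma(f)\zeta'\|\le\|f\|_\red\|\zeta'\|$. So $\zeta'$ is killed by the kernel of $B\rtimes_\un G\to B\rtimes_\red G$. Such vectors approximate every element of $x\Hi$.
\end{proof}

For a locally finite tree $T$, let $\overline T$ be the compact space of its vertices and ends. Arguments of the following kind are familiar from \cite{BEW2}.

\begin{lemma}\label{lem-tree}
Let $G$ act properly on $T$. Then $\sigma=(\pi,u)$ is tempered if and only if there is a unital completely positive map $\Phi\colon C(\overline T)\to\pi(B)'$ which is equivariant for $\Ad u$.
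\end{lemma}
\begin{proof}
If $\sigma$ is tempered, extend it from $B\rtimes_\red G$ to a representation of $C(\overline T,B)\rtimes_\red G$ on a larger space, and compress $C(\overline T)$. Conversely, the Stinespring space of $\Phi$ carries a covariant representation of $(C(\overline T,B),G)$ whose restriction to $(B,G)$ contains $\sigma$. The action on $\overline T$ is amenable: average along the first $n$ steps of the geodesic from a base point, as in \cite[\S5.2]{BO}, and use that stabilizers of vertices are compact. So this representation is tempered by \cite[Theorem 5.3]{AD}.
\end{proof}

\section{The imprimitivity theorem for arbitrary norms}

Let $A$ and $X$ be as in the introduction and put $C=A\rtimes_\un(G\times H)$. Following \cite{BE}, let $\mathcal F^G_\mu(A)$ be the Hilbert $A\rtimes_\mu G$-module completing $C_c(X)\cdot A$. Its algebra of compact operators is $A^G_\mu$, a completion of the fixed-point algebra with compact supports $A^G_c$. The Hilbert $C$-modules
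\[
\Y_G(A)=\mathcal F^G_\un(A)\rtimes_\un H,\qquad \Y_H(A)=\mathcal F^H_\un(A)\rtimes_\un G
\]
have compact operators $A^G_\un\rtimes_\un H$ and $A^H_\un\rtimes_\un G$. By the universal case of \cite[Theorem 5.24]{BE}, $\Y_G(A)\otimes_C\Y_H(A)^*$ is a completion of the $C_c(H,A^G_c)$--$C_c(G,A^H_c)$ bimodule $A_c$.

Let $\kappa$ be a norm for $G\times H$, given by $z$. Equip $A_z=A\otimes\K(\Hi_z)$ with the diagonal action. Define $(A^G\rtimes H)_\kappa$ as the completion of $C_c(H,A_c^G)$ for the norm of $f\otimes1$ in $\M((A_z)^G_\un\rtimes_\un H)$, and define $(A^H\rtimes G)_\kappa$ symmetrically.

\begin{theorem}[Symmetric imprimitivity for arbitrary norms]\label{thm-general}\leavevmode
\begin{enumerate}
\item For every $\kappa$, the bimodule $A_c$ completes to a partial equivalence bimodule between $(A^G\rtimes H)_\kappa$ and $(A^H\rtimes G)_\kappa$. If $(\mu,\kappa,\nu)$ is compatible, these are the algebras in \eqref{eq-SI}.
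\item Two norms $\mu$ and $\nu$ commute if and only if, for all $X$ and $A$, the bimodule $A_c$ completes to a partial equivalence bimodule between $A^G_\mu\rtimes_\nu H$ and $A^H_\nu\rtimes_\mu G$.
\end{enumerate}
The bimodules are full if both actions on $X$ are free.
\end{theorem}
\begin{proof}
For a quotient $C'$ of $C$ put $\Y'_G=\Y_G(A)\otimes_CC'$ and $\Y'_H=\Y_H(A)\otimes_CC'$. Then $\Y'_G\otimes_{C'}(\Y'_H)^*$ is a completion of $A_c$ and a partial $\K(\Y'_G)$--$\K(\Y'_H)$ equivalence bimodule. It is full if $\Y_G'$ and $\Y_H'$ are, which holds for free actions by \cite[Lemma 3.16]{BE}. By \cite[Lemma 2.8]{BE},
\begin{equation}\label{eq-compacts}
\K(\Y'_G)=A^G_\mu\rtimes_\nu H\quad\text{if}\quad C'=(A\rtimes_\mu G)\rtimes_\nu H,
\end{equation}
and symmetrically. This proves ``only if'' in (2).

For (1), take $C'=A\rtimes_\kappa(G\times H)$. The representations of $C_z=A_z\rtimes_\un(G\times H)$ are the pairs $(\pi\otimes\id,u\otimes z)$, so $C'$ is the image of $C$ in $\M(C_z)$. Hence $\K(\Y'_G)$ acts faithfully on $\Y_G(A)\otimes_CC_z$. This module is $\Y_G(A_z)$ by \cite[Proposition 3.17 and Corollary 2.9]{BE}, with $f$ acting as $f\otimes1$. So $\K(\Y_G')=(A^G\rtimes H)_\kappa$, and likewise for $H$. The second claim of (1) follows from \eqref{eq-compacts}.

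For ``if'' in (2), take $A=B\otimes\K(L^2(G\times H))$ and $X=G\times H$. All modules are then full. By \eqref{eq-compacts} and the Rieffel correspondence, the two iterated crossed products of $A$ are the same quotient of $C$. The same holds for $B$, which is equivariantly Morita equivalent to $A$.
\end{proof}

\section{Obstructions from free groups}

\subsection{Pulling back norms along cocycles}
Let a countable group $\Lambda$ act on a locally compact space $\Omega$. Let $c\colon\Lambda\times\Omega\to G$ be a continuous cocycle, so $c(st,y)=c(s,ty)c(t,y)$. We call $c$ \emph{proper} if the action $s(y,g)=(sy,c(s,y)g)$ on $\Omega\times G$ is proper. For a $\Lambda$-algebra $B$, let $G$ act by right translation on
\[
I(B)=C_0(\Omega\times G,B)\rtimes_\un\Lambda.
\]
For a representation $\sigma=(\pi,U)$ of $(C_0(\Omega,B),\Lambda)$ and a representation $v$ of $G$ put
\[
\sigma\otimes_cv=(\pi\otimes1,U^v),\qquad U^v_s=(U_s\otimes1)\,(\pi\otimes\id)(v_{c(s,\cdot)}),
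\]
where $v_{c(s,\cdot)}$ is viewed as a multiplier of $C_0(\Omega)\otimes\K(\Hi_v)$. If $\mu$ is given by $v$, let $C_0(\Omega,B)\rtimes_{c,\mu}\Lambda$ be the completion with respect to all $\sigma\otimes_cv$. Replacing $\sigma$ by $\sigma\otimes\lambda_\Lambda$ shows that it maps onto the reduced crossed product.

\begin{lemma}\label{lem-pull}
$I(B)\rtimes_\mu G\cong(C_0(\Omega,B)\rtimes_{c,\mu}\Lambda)\otimes\K(L^2(G))$.
\end{lemma}
\begin{proof}
By the Stone--von Neumann theorem, $I(B)\rtimes_\un G$ is the universal crossed product of $C_0(\Omega,B)\otimes\K(L^2(G))$ by an action of $\Lambda$. The unitaries $\lambda_{c(s,\cdot)}$ make this action exterior equivalent to the action on the first factor. This proves the universal case, and $\sigma\otimes\id$ corresponds to $\tilde\sigma=(\pi\otimes M,U^{\lambda},1\otimes\rho)$. Here $M$ is multiplication and $\lambda,\rho$ are the regular representations of $G$. The unitary $W\zeta(g)=v_g\zeta(g)$ on $L^2(G,\Hi_v)$ carries $\rho\otimes v$ to $\rho\otimes1$ and $\lambda\otimes1$ to $\lambda\otimes v$. So $\tilde\sigma\otimes v\cong(\sigma\otimes_cv)^\sim$, which gives the general case.
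\end{proof}

\begin{proposition}\label{prop-random}
Let $\Lambda$ be free of finite rank $k\ge2$ and let $\mu\ne\un$ be a norm for $G$. There are a second countable locally compact free $\Lambda$-space $\Omega$ with an invariant probability measure of full support, a compact open set $\Omega_0$ with $\Lambda\Omega_0=\Omega$, and a proper cocycle $c$ into $G$ such that
\[
C_0(\Omega,B)\rtimes_{c,\mu}\Lambda=C_0(\Omega,B)\rtimes_\red\Lambda\quad\text{for every $\Lambda$-algebra $B$.}
\]
If $m'$ is a symmetric density on $H$ with $(2k-1)\|m'\|_\red<1$, we can also arrange that there is a proper cocycle $d$ into $H$ such that $d(s,\cdot)$ has law $(m')^{*|s|}$, where $|s|$ is the word length.
\end{proposition}
\begin{proof}
Choose a symmetric density $m$ on $G$ with $(2k-1)\|m\|_\mu<1$. Let $Y=((\supp m)^k)^\Lambda$ with the product measure and the shift $(ty)(r)=y(rt)$. This action is ergodic and essentially free. Define a continuous cocycle on the free generators by $c(s_i,y)=y(1)_i$. Then $c(s,\cdot)$ is a product of $|s|$ distinct coordinates or their inverses, so it has law $m^{*|s|}$. If $m'$ is given, use $(\supp m\times\supp m')^k$ as base and define $d$ in the same way. There are $2k(2k-1)^{n-1}$ words of length $n$, so
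\begin{equation}\label{eq-sum}
\int_Y\sum_{s\in\Lambda}\psi(c(s,y))\,dy<\infty
\end{equation}
for every coefficient $\psi\ge0$ of a representation of $C^*_\mu(G)$.

Let $v$ be a faithful representation of $C^*_\mu(G)$ with a countable orthonormal basis $(\eta_i)$. We apply \eqref{eq-sum} to the coefficients $\psi_{ij}(g)=|\ip{\eta_i}{v_g\eta_j}|^2$ of $v\otimes\bar v$. We also apply it to a sequence of nonnegative coefficients $\psi_l$ of $\lambda_G$ such that each compact set lies in some $\{\psi_l\ge1\}$, and likewise for $d$ and $\lambda_H$. By Egorov's theorem, these countably many series all converge uniformly on a set $Y_0$ of positive measure.

For $s\ne1$ choose a measurable set $Y_s$ which is disjoint from $sY_s$ and maximal with this property modulo null sets. Then $s^{-1}Y_s\cup Y_s\cup sY_s$ is conull. Let $C(\overline\Omega)\subseteq L^\infty(Y)$ be the invariant $C^*$-algebra generated by $C(Y)$, $1_{Y_0}$ and all $1_{Y_s}$. It is separable, the induced measure on $\overline\Omega$ has full support, and the sets $Y_s$ make the action free. Let $\Omega_0$ be the compact open set corresponding to $Y_0$. Then $\Omega=\Lambda\Omega_0$ is open, and conull by ergodicity. Pull the cocycles back to $\Omega$. By continuity, our series converge uniformly on $\Omega_0$.

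For the $\psi_l$ this shows that a given compact set meets $c(s,\Omega_0)$ for only finitely many $s$. Since finitely many translates of $\Omega_0$ cover any compact subset of $\Omega$, the cocycle $c$ is proper. The same holds for $d$. Finally, let $\sigma=(\pi,U)$ be any representation, let $\xi=\pi(1_{\Omega_0})\xi$, and let $e_i$ be the projection onto $\C\eta_i$. Then
\[
\sum_s\|(1\otimes e_i)U^v_s(\xi\otimes\eta_j)\|^2=\sum_s\ip{\xi}{\pi(\psi_{ij}\circ c(s,\cdot))\xi}<\infty.
\]
The $U^v$-translates of the vectors $\xi\otimes\eta_j$ are total and also give finite sums. By Lemma~\ref{lem-int}(1), $\sigma\otimes_cv$ is subregular.
\end{proof}

\subsection{Failure of symmetric imprimitivity}

\begin{theorem}\label{thm-fail}
Let $\mu\ne\un$ be a norm for $G$ and let $\nu$ be a norm for $H$, given by $w$. Assume that one of the following holds:
\begin{enumerate}
\item $\|m\|_\nu^2>\|m\|_\red$ for some density $m$ on $H$;
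\item $w$ is not tempered on some discrete free subgroup of $H$.
\end{enumerate}
Then there is a second countable space $X$ with commuting free and proper actions of $G$ and $H$ such that $C_0(G\backslash X)\rtimes_\nu H$ and $C_0(H\backslash X)\rtimes_\mu G$ are not Morita equivalent. In particular, $\mu$ and $\nu$ do not commute.
\end{theorem}
\begin{proof}
Take $w$ faithful on $C^*_\nu(H)$. In case (1), a high power $m'$ of $m^**m$ satisfies $\|m'\|_\nu^2>3\|m'\|_\red$. So there is $k\ge2$ with
\begin{equation}\label{eq-k}
\|m'\|_\nu^{-2}<2k-1<\|m'\|_\red^{-1}.
\end{equation}
Let $\Lambda=\FF_k$, take $\Omega,c,d$ from Proposition~\ref{prop-random}, and let $\sigma=(\pi,U)$ be the Koopman representation on $L^2(\Omega)$. In $\sigma\otimes_dw$, the compression of $U^w_s$ to the constant functions is $w(m')^{|s|}$. Let $S_n\subseteq\Lambda$ be the sphere of radius $n$. If $U^w$ were tempered, Haagerup's inequality \cite{Ha} would give $|S_n|\,\|m'\|_\nu^n\le(n+1)|S_n|^{1/2}$ for all $n$, contradicting \eqref{eq-k}.

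In case (2) we may take the free subgroup $\Lambda$ of finite rank, necessarily at least $2$. Take $\Omega,c$ from Proposition~\ref{prop-random} and put $d(s,y)=s$. Then $U^w$ contains $w|_\Lambda$. So in both cases the quotient map
\[
D:=C_0(\Omega)\rtimes_{d,\nu}\Lambda\longrightarrow D_\red:=C_0(\Omega)\rtimes_\red\Lambda
\]
has a nonzero kernel $J$.

Let $X=\Lambda\backslash(\Omega\times G\times H)$, formed with the cocycle $(c,d)$. Since $c$ and $d$ are proper, $G$ and $H$ act freely and properly on $X$ by right translation. Moreover, $C_0(H\backslash X)$ is $G$-equivariantly Morita equivalent to $I(\C)$, and symmetrically. By Lemma~\ref{lem-pull} and Proposition~\ref{prop-random},
\[
C_0(H\backslash X)\rtimes_\mu G\sim_MD_\red,\qquad C_0(G\backslash X)\rtimes_\nu H\sim_MD.
\]
Suppose that $D\sim_MD_\red$, and let $e=1_{\Omega_0}$. The algebras are separable, hence stably isomorphic, so $eDe$ embeds into a matrix algebra over $D_\red$. The invariant measure gives a faithful tracial state on $D_\red$, so $eDe$ has a faithful tracial state $\tau$. By freeness and a partition of unity, $\tau$ vanishes on the elements supported at any $s\ne1$. So $\tau$ factors through the canonical expectation and kills $eJe$. But $eJe\ne0$ because $e$ is full, a contradiction. The last assertion follows from Theorem~\ref{thm-general} with $A=C_0(X)$.
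\end{proof}

The same cocycle shows that the reduced norm of $\FF_2$ is the test case for commutation.

\begin{proposition}\label{prop-test}
If $\nu$ commutes with some norm $\mu\ne\un$ for some group $G$, then $\nu$ commutes with the reduced norm for $\Lambda=\FF_2$.
\end{proposition}
\begin{proof}
Let $\nu$ be given by $w$ and take $\Omega,c$ from Proposition~\ref{prop-random}. Let $\Sigma$ be a representation of $(B,\Lambda\times H)$ with $\Sigma_\Lambda$ tempered. Tensoring with the Koopman representation gives a representation $\Theta$ of $(C_0(\Omega,B),\Lambda\times H)$, and $\Theta_\Lambda$ is tempered by Lemma~\ref{lem-tree}. By Lemma~\ref{lem-pull}, $\tilde\Theta\otimes w$ factors through
\[
(I(B)\rtimes_\mu G)\rtimes_\nu H=(I(B)\rtimes_\nu H)\rtimes_\mu G.
\]
Since $B\rtimes_\nu H$ maps into $\M(I(B)\rtimes_\nu H)$, the isomorphism $I(B\rtimes_\un H)\cong I(B)\rtimes_\un H$ descends to an equivariant surjection $I(B\rtimes_\nu H)\to I(B)\rtimes_\nu H$. So $\tilde\Theta\otimes w$ factors through $I(B\rtimes_\nu H)\rtimes_\mu G$. By Lemma~\ref{lem-pull} and Proposition~\ref{prop-random}, $\Theta\otimes w$ is a tempered representation of $(C_0(\Omega,B\rtimes_\nu H),\Lambda)$. Its restriction to $(B\rtimes_\nu H,\Lambda)$ contains $\Sigma\otimes w$. Now apply Lemma~\ref{lem-red}.
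\end{proof}

We write $\prec$ for weak containment.

\begin{proposition}\label{prop-SO}
Suppose that $\nu$, given by $w$, commutes with some norm $\mu\ne\un$. Then $w$ is tempered on every closed subgroup $L\cong\SO_0(n,1)$ of $H$, $n\ge2$.
\end{proposition}
\begin{proof}
By \cite{Lu}, $L$ has a cocompact lattice $\Gamma$ with a surjection $j\colon\Gamma\to\Lambda=\FF_2$. Embed $\Gamma$ into $\Lambda\times H$ by $\gamma\mapsto(j(\gamma),\gamma)$ and let $B=C_0((\Lambda\times H)/\Gamma)$. As $\Lambda$ acts properly, $B\rtimes_\red\Lambda=B\rtimes_\un\Lambda$. By Proposition~\ref{prop-test} and Lemma~\ref{lem-red}, the representations $w$ and $\lambda_\Lambda\otimes w$ of $\Lambda\times H$ therefore give the same crossed product of $B$. By Green's theorem their restrictions give the same group algebra of $\Gamma$. Thus $w|_\Gamma\prec z_0\otimes w|_\Gamma$, where $z_0=u\otimes(\lambda_\Lambda\circ j)$ for some representation $u$ of $\Gamma$. With $z=\Ind_\Gamma^Lz_0$ we get
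\[
w|_L\subseteq\Ind_\Gamma^L(w|_\Gamma)\prec z\otimes w|_L,\quad\text{hence}\quad w|_L\prec z^{\otimes N}\otimes w|_L\ \text{ for all }N.
\]
Since $\Lambda$ is not amenable, $z_0$ has no almost invariant vectors. Since $\Gamma$ is cocompact, neither has $z$ \cite[III.1.11]{Ma}. Every such representation of a simple Lie group with finite centre has a tempered tensor power \cite{Co,Ne}. So $w|_L$ is tempered.
\end{proof}

Recall that $\Lambda\subseteq H$ is \emph{co-amenable} if $1_H\prec L^2(H/\Lambda)$. Let $\mathcal R$ be the class of non-amenable groups which have a co-amenable discrete free subgroup or are isomorphic to some $\SO_0(n,1)$. It contains the non-amenable free-by-amenable discrete groups, such as the hyperbolic surface groups. It also contains all groups with such a lattice, such as $\SL_2$ over $\R$, $\C$ or $\mathbb Q_p$.

\begin{corollary}\label{cor-class}
Let $G$ and $H$ be non-amenable, with norms $\mu$ and $\nu$.
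\begin{enumerate}
\item If $\mu$ and $\nu$ commute and one of them is universal, then both are.
\item If $H\in\mathcal R$ and $\nu$ is exotic, then $\mu$ and $\nu$ do not commute.
\item If $G,H\in\mathcal R$, then $\mu$ and $\nu$ commute if and only if both are universal or both are reduced.
\end{enumerate}
\end{corollary}
\begin{proof}
If $\nu=\un$, there is a density with $\|m\|_\nu=1>\|m\|_\red$, so Theorem~\ref{thm-fail} gives (1). In (2), suppose that the norms commute, and let $\nu$ be given by $w$. Then $\mu\ne\un$ by (1). If $\Lambda\subseteq H$ is discrete, free and co-amenable, then $w\prec\Ind_\Lambda^H(w|_\Lambda)$ is tempered by Theorem~\ref{thm-fail}. If $H=\SO_0(n,1)$, then $w$ is tempered by Proposition~\ref{prop-SO}. So $\nu=\red$, a contradiction. Part (3) follows from (1), (2) and symmetry.
\end{proof}

\begin{remark}
(a) The $\ell^p$-norms of $\FF_2$ are exotic for $2<p<\infty$ \cite{Ok}. By (2), they belong to no compatible triple in which the other group is non-amenable. Taking $G=H=\FF_2$ answers both parts of \cite[Question 5.27]{BE} in the negative.

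(b) The same holds for these $\ell^p$-norms on any countable group containing $\FF_2$. Extend positive definite functions by zero, and use Theorem~\ref{thm-fail}(2) and Corollary~\ref{cor-class}(1).
\end{remark}

\section{Compatible exotic norms}

\subsection{Simple Lie groups with property (T)}
Let $H$ be a connected non-compact simple Lie group with finite centre and property (T), and let $K$ be a maximal compact subgroup. Let $q=q(H)$ be the infimum of all $r$ such that, in every unitary representation without nonzero invariant vectors, the coefficients of $K$-fixed vectors lie in $L^r(H)$. It is finite by \cite{Co}. For example, $q(\SL_n(\R))=2n-2$ for $n\ge3$ \cite{Oh} and $q(\mathrm{Sp}(n,1))=2n+1$ for $n\geq 2$ \cite{Ko}.

Call $w$ \emph{almost $L^p$} if all its coefficients lie in $L^{p+\eps}(H)$ for all $\eps>0$. By \cite[Theorem 1.5]{SW}, the $L^p$-norm $\nu_p$ is given by such a representation. It is exotic for $2<p<\infty$. Indeed, inducing a spherical complementary series with small parameter \cite{Ko} from a Levi factor of rank one gives a non-tempered positive definite function in $L^p$.

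\begin{proposition}\label{prop-gap}
Let $w$ be almost $L^p$ with $2\le p\le2q/(q-1)$. Let $\sigma=(\pi,u)$ be a representation of $(A,H)$ such that $Q=\pi(A)'$ has no normal state invariant under $\alpha=\Ad u$. Then $\sigma\otimes w$ is tempered.
\end{proposition}
\begin{proof}
We may assume that $\sigma$ has a cyclic unit vector $\xi\in\Hi$. If $(h_n)_{n\ge1}$ is dense in $H$, then $\psi=\sum2^{-n}\ip{u_{h_n}\xi}{\,\cdot\;u_{h_n}\xi}$ is a faithful normal state on $Q$. Put $\psi_h=\psi\circ\alpha_h^{-1}$.

To obtain a trace we pass to the continuous core $N$ of $Q$; see \cite[Chapters VIII, IX, XII]{Ta}. It is generated on $L^2(\R,\Hi)$ by the translations $\ell_r$ and the operators $\iota(x)\zeta(t)=\sigma^\psi_{-t}(x)\zeta(t)$, where $\sigma^\psi$ is the modular group. It commutes with $1\otimes\pi(A)$. Put
\[
\hat u_h\zeta(t)=[D\psi:D\psi_h]_{-t}\,u_h\zeta(t).
\]
The cocycle derivative is jointly continuous in $(h,t)$. By the chain rule, $\hat\sigma=(1\otimes\pi,\hat u)$ is a covariant representation, and
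\[
\Ad\hat u_h(\iota(x))=\iota(\alpha_h(x)),\qquad\Ad\hat u_h(\ell_r)=\iota([D\psi_h:D\psi]_r)\ell_r.
\]
So $\Ad\hat u$ is the canonical extension of $\alpha$ to $N$, which preserves the canonical trace $\tau$. Vectors concentrated near $t=0$ show that $\sigma\prec\hat\sigma$. It therefore suffices to treat $\hat\sigma\otimes w$. Note that $L^2(N,\tau)$ has no invariant unit vector, since this would give an invariant normal state on $Q$.

Let $e\in N$ be a projection of finite trace, and let $P,P'$ be projections onto finite-dimensional $K$-invariant subspaces of $\Hi_w$. Consider vectors $\zeta$ whose functional on $N$ is $\tau(y\,\cdot)$ with $y$ bounded. They are dense, as one sees by cutting any vector with spectral projections of its density. For such $\zeta$, the function
\[
f(h)=\|e\hat u_h^{-1}\zeta\|^2=\tau(y\Ad\hat u_h(e))
\]
is a coefficient of $L^2(N,\tau)$. So its two-sided $K$-average $f^K$ lies in $L^{q+\eps}$ for all $\eps>0$. The function $\theta(h)=\|P'w_hP\|$ is bi-$K$-invariant and lies in $L^{p+\eps}$. Both are bounded and $1/q+2/p\ge1$, so $f^K\theta^2\in L^r$ for all $r>1$. For a unit vector $\eta=P'\eta$ and compact $C\subseteq H$,
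\[
\int_{C^n}\|(e\otimes P)(\hat u_h\otimes w_h)^{-1}(\zeta\otimes\eta)\|^2dh
\le\int_{KC^nK}f^K\theta^2\le\|f^K\theta^2\|_r\,|KC^nK|^{1-1/r}.
\]
The volume $|KC^nK|$ grows at most exponentially and $r>1$ is arbitrary. So Lemma~\ref{lem-int}(2) applies to all $e\otimes P$, and their ranges are total.
\end{proof}

\subsection{Groups acting on trees}
Let $G$ act properly on a locally finite tree $T$ with base vertex $o$, and put $|g|=\operatorname{dist}(o,go)$. The functions $\phi_n(g)=\exp(-|g|/n)$ lie in $C_0(G)$ and are positive definite \cite{Ha,BHV}. Write $\phi_n(g)=\ip{\eta_n}{v^n_g\eta_n}$ with $\eta_n$ cyclic.

In the next two results, $H$ is any group with property (T) and $\Sigma=(\pi,u)$ is a representation of $(B,G\times H)$ on $\Hi$. We put $\alpha=\Ad u$ and $Q=\Sigma_G(B\rtimes_\un G)'$. We use two standard consequences of property (T) \cite{BHV}. Almost invariant vectors are close to invariant ones, and positive definite functions which tend to $1$ uniformly on compact sets do so uniformly.

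\begin{lemma}\label{lem-rigid}
Suppose that $Q$ has a faithful $H$-invariant normal state and that $\Sigma_G\otimes v^n$ is subregular for all $n$. Then $\Sigma$ factors through $(B\rtimes_\un H)\rtimes_\red G$.
\end{lemma}
\begin{proof}
Replacing $B$ by $B\otimes\K(\ell^2)$ and $\pi$ by $\pi\otimes\id$ does not change $Q$. So we may assume that the state is given by a unit vector $\xi$. This vector is separating for $Q$, hence cyclic for $\Sigma_G$. Let $J$ be the kernel of $B\rtimes_\un(G\times H)\to(B\rtimes_\un H)\rtimes_\red G$. We must show that $\Sigma(J)\xi=0$.

\emph{Step 1: $\Sigma_G$ is itself subregular.} Let $V\colon\Hi\to L^2(G,\Hi')$ be an isometric intertwiner into a regular representation. For $f\in C_0(G)$ put $\Psi(f)=V^*M_fV\in\pi(B)'$. Define contractions $Z_n\colon\Hi\to\Hi\otimes\Hi_{v^n}$ by
\[
Z_n\zeta=(V^*\otimes1)\big(g\mapsto V\zeta(g)\otimes v^n_g\eta_n\big).
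\]
They intertwine $\Sigma_G$ with $\Sigma_G\otimes v^n$, and so do $Z_{n,h}=(u_h\otimes1)Z_nu_h^{-1}$ for $h\in H$. We have $\ip{\zeta\otimes\eta_n}{Z_n\zeta}=\ip\zeta{\Psi(\phi_n)\zeta}$. Hence $\|Z_n\zeta-\zeta\otimes\eta_n\|\to0$, uniformly for $\zeta$ in compact sets.

Since $Z_{n,h}^*Z_{n,h'}=\alpha_h(Z_n^*Z_{n,h^{-1}h'})\in Q$ and the state is invariant, the function $h\mapsto\ip{Z_n\xi}{Z_{n,h}\xi}$ is positive definite. It tends to $1$ uniformly on compact sets, hence uniformly. Therefore
\[
\ip{\xi}{\alpha_h(\Psi(\phi_n))\xi}=\ip{\xi\otimes\eta_n}{Z_{n,h}\xi}\to1\quad\text{uniformly in }h\in H.
\]
Given $\eps>0$, we thus find $\chi\in C_c(G)$ with $0\le\chi\le1$ and $\ip\xi{\alpha_h(\Psi(\chi))\xi}\ge1-\eps$ for all $h$. Let $\mathcal C\subseteq\pi(B)'$ be the weakly closed convex hull of the $\alpha_h(\Psi(\chi))$. Each $y\in\mathcal C$ satisfies
\[
0\le y\le1,\qquad\ip\xi{y\xi}\ge1-\eps,\qquad\int_G\alpha_g(y)\,dg\le\int_G\chi(g^{-1})\,dg,
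\]
since these conditions are weakly closed, convex and hold on the orbit. So $y\mapsto(g\mapsto yu_g^{-1}\xi)$ is a bounded, weakly continuous affine map $\mathcal C\to L^2(G,\Hi)$. It is injective because $\xi$ is cyclic. The squared norm of the image of $y$ is the value of our state at $\int_G\alpha_g(y^2)\,dg\in Q$, so it is $H$-invariant. Its unique minimizer $y\in\mathcal C$ is therefore fixed by $H$. Lemma~\ref{lem-int}(1), applied to $(B\rtimes_\un H,G)$, gives $\Sigma(J)y\xi=0$. Since $\|\xi-y\xi\|^2\le\eps$, we get $\Sigma(J)\xi=0$.

\emph{Step 2: the general case.} Put $\Sigma^n=\Sigma\otimes v^n$ and $\xi_n=\xi\otimes\eta_n$. For $a$ in $B\rtimes_\un G$ or in $B\rtimes_\un(G\times H)$, approximation by compactly supported functions gives
\begin{equation}\label{eq-approx}
\|\Sigma^n(a)\xi_n-\Sigma(a)\xi\otimes\eta_n\|\to0.
\end{equation}
Let $\omega_n$ be the state given by $\xi_n$ on $Q_n=\Sigma^n_G(B\rtimes_\un G)'$. Fix $h\in H$ and $\eps>0$. The vectors $\xi$ and $u_h\xi$ give the same state on $Q$, so a partial isometry in $Q'$ maps $\xi$ to $u_h\xi$. By Kaplansky's theorem and \eqref{eq-approx}, there is a contraction $a\in B\rtimes_\un G$ with $\|\Sigma^n(a)\xi_n-u_h\xi\otimes\eta_n\|<\eps$ for large $n$. For $0\le y\le1$ in $Q_n$ it follows that
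\[
\|y^{1/2}(u_h\xi\otimes\eta_n)\|\le\|y^{1/2}\xi_n\|+\eps.
\]
Using this also for $1-y$, we see that $\|\omega_n\circ\Ad(u_h^{-1}\otimes1)-\omega_n\|\to0$. By equicontinuity the convergence is uniform on compact sets. By the Powers--St\o rmer inequality, the vectors $\omega_n^{1/2}$ in the standard forms of the $Q_n$ are almost invariant. Property (T) yields $H$-invariant normal states $\omega'_n$ with $\|\omega_n'-\omega_n\|\to0$.

The support $e_n$ of $\omega'_n$ reduces $\Sigma^n$, and $\|e_n\xi_n-\xi_n\|\to0$. Step 1 applies to the subrepresentation on the range of $e_n$, so $\Sigma^n(J)e_n=0$. Now \eqref{eq-approx} gives $\Sigma(J)\xi=0$.
\end{proof}

\begin{proposition}\label{prop-rigid}
If $\Sigma_G$ is tempered and $Q$ has a faithful $H$-invariant normal state, then $\Sigma$ factors through $(B\rtimes_\un H)\rtimes_\red G$.
\end{proposition}
\begin{proof}
Let $\mathcal S$ be the set of self-adjoint $x\in\pi(B)'$ such that
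\[
\int_G\exp(-t|g|)\,\|xu_g^{-1}\zeta\|^2\,dg<\infty\quad\text{for all $t>0$ and $\zeta\in\Hi$.}
\]
This set is invariant under $G\times H$, so the closed span of $\mathcal S\Hi$ reduces $\Sigma$. The hypotheses pass to subrepresentations. We may thus assume either that $\mathcal S\Hi$ is total or that $\mathcal S=\{0\}$.

In the first case let $P_n$ be the projection onto a vector $v^n_a\eta_n$, $a\in G$. Since $|\ip{v^n_b\eta_n}{v^n_gv^n_a\eta_n}|$ is at most a constant times $\phi_n(g)$, Lemma~\ref{lem-int}(1) applies to $x\otimes P_n$, $x\in\mathcal S$, with the vectors $\zeta\otimes v^n_b\eta_n$. So $\Sigma_G\otimes v^n$ is subregular, and Lemma~\ref{lem-rigid} applies.

In the second case we show that the map $\Phi$ of Lemma~\ref{lem-tree} is unique. Let $\Phi_1,\Phi_2$ be two such maps. For an oriented edge $E$, let $1_E\in C(\overline T)$ be the indicator function of the half-tree into which $E$ points. Put $x_E=\Phi_1(1_E)-\Phi_2(1_E)$. Then $\alpha_g(x_E)=x_{gE}$, and reversing $E$ changes the sign of $x_E$. The edges at a fixed distance from $o$ which point away from $o$ have disjoint half-trees. Summing over them,
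\[
\sum x_E^2\le2\sum\big(\Phi_1(1_E)+\Phi_2(1_E)\big)\le4.
\]
For fixed $E$, the fibres of $g\mapsto gE$ are left cosets of a compact group, and $|g|-\operatorname{dist}(o,gE)$ is bounded. Hence $\int\exp(-t|g|)\alpha_g(x_E^2)\,dg$ is bounded for every $t>0$. So $x_E\in\mathcal S=\{0\}$. The functions $1$ and $1_E$ are total in $C(\overline T)$, so $\Phi_1=\Phi_2$.

Uniqueness gives $\alpha_h\circ\Phi=\Phi$ for $h\in H$. So the range of $\Phi$ commutes with $\Sigma(B\rtimes_\un H)$, and Lemma~\ref{lem-tree} for $(B\rtimes_\un H,G)$ finishes the proof.
\end{proof}

\begin{theorem}[Symmetric imprimitivity for exotic norms]\label{thm-main}
Let $G$ act properly on a locally finite tree. Let $H$ be a connected non-compact simple Lie group with finite centre and property (T), and let $q=q(H)$. Let $\nu$ be given by an almost $L^p$ representation $w$ with $2\le p\le2q/(q-1)$, for instance $\nu=\nu_p$. Let $\kappa$ be given by $\lambda_G\otimes w$. Then $(\red,\kappa,\nu)$ is a compatible triple.

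Consequently, for every weak $X\rtimes(G\times H)$-algebra $A$ with $G$ and $H$ acting properly on $X$, the bimodule $A_c$ completes to a partial equivalence bimodule between $A^G_\red\rtimes_\nu H$ and $A^H_\nu\rtimes_\red G$. It is full if both actions are saturated. The same holds with $H$ replaced by a lattice $\Gamma$ and $w$ by $w|_\Gamma$.
\end{theorem}
\begin{proof}
We check Lemma~\ref{lem-red}(3). Let $\Sigma_G$ be tempered. Choose a maximal family of $H$-invariant normal states on $Q$ with orthogonal supports $e_i$, and put $e_0=1-\sum e_i$. These projections reduce $\Sigma$.

The algebra $e_0Qe_0$ has no invariant normal state. By Proposition~\ref{prop-gap} for the $H$-algebra $B\rtimes_\red G$, the corresponding part of $\Sigma\otimes w$ factors through $(B\rtimes_\red G)\rtimes_\red H=B\rtimes_\red(G\times H)$. This is a quotient of $B\rtimes_\kappa(G\times H)$.

By Proposition~\ref{prop-rigid}, the part of $\Sigma$ on each $e_i\Hi$ factors through $(B\rtimes_\un H)\rtimes_\red G$. So it is weakly contained in some $\Sigma'\otimes\lambda_G$, and its tensor product with $w$ factors through $B\rtimes_\kappa(G\times H)$. This proves compatibility, and \cite[Theorem 5.24]{BE} gives the statement on $A_c$.

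Finally let $\Sigma$ be a representation of $(B,G\times\Gamma)$ with $\Sigma_G$ tempered, and induce it to $(\Ind_\Gamma^HB,G\times H)$. Then $(\Ind\Sigma)_G$ is a direct integral of compositions of $\Sigma_G$ with $G$-equivariant evaluation maps, so it is tempered. Hence $\Ind(\Sigma\otimes w|_\Gamma)\cong(\Ind\Sigma)\otimes w$ factors through the $\kappa$-crossed product. By Green's theorem, $\Sigma\otimes w|_\Gamma$ factors through the crossed product given by $\lambda_G\otimes w|_\Gamma$.
\end{proof}

Since $w\subseteq\Ind_\Gamma^H(w|_\Gamma)$, the norm on the lattice is not reduced unless $\nu$ is. By Corollary~\ref{cor-class}(1) it is not universal. For example, $\FF_2$ and $\SL_3(\mathbb Z)$ admit an exotic compatible triple for every $2<p\le8/3$.

\subsection{The optimal range}
Let $H=\SO_0(n,2)$ with $n\ge4$, so $K=\SO(n)\times\SO(2)$. The positive chamber is $t_1\ge t_2\ge0$. The positive roots are $t_1\pm t_2$ with multiplicity $1$ and $t_1,t_2$ with multiplicity $n-2$, so their half sum is $\rho=(n/2,(n-2)/2)$. Let $\varphi_z$, $z\in\C^2$, be the spherical functions, with $\varphi_\rho=1$, and let $W$ be the Weyl group. We use the following standard facts \cite{Kn,NPP}. For real dominant $z$ and $t$ in the chamber,
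\begin{equation}\label{eq-sph}
C_z^{-1}e^{(z-\rho)(t)}\le\varphi_z(\exp t)\le C_z(1+t_1)^4e^{(z-\rho)(t)}.
\end{equation}
Moreover, $|\varphi_{z'}|\le\varphi_z$ whenever $\operatorname{Re}z'$ lies in the convex hull of $Wz$. Integrability exponents of classical groups were computed by Li \cite{Li}. We include a proof of the bound we need.

\begin{lemma}\label{lem-q}
$q(\SO_0(n,2))\le n$ for $n\ge4$.
\end{lemma}
\begin{proof}
Let $\varphi_z\ne1$ be positive definite, with $a=\operatorname{Re}z$ dominant. Oh's estimate \cite[Theorem 1.1]{Oh} for the strongly orthogonal roots $t_1\pm t_2$ gives $|\varphi_z(\exp t)|\le C_\eps e^{-(1-\eps)t_1}$. As $z-\rho$ is a leading exponent of $\varphi_z$, this forces $a_1\le(n-2)/2$; see \cite[\S VIII.8]{Kn}. We claim that $a_1+a_2\le n-3$.

The group $H$ is Hermitian, with $\mathfrak p^+\cong\C^n$. Let $\Delta$ be the $\SO(n)$-invariant quadratic element of the enveloping algebra of $\mathfrak p^+$. It transforms under $K$ by a character $\chi$. So $\Delta^*\Delta$ is $K$-invariant and acts on spherical vectors by a $W$-invariant polynomial $R(z)$ of degree at most $4$. We have $R(z)\ge0$ whenever $\varphi_z$ is positive definite. Also $R\neq0$, since $\Delta$ does not annihilate $C_c^\infty(H/K)$.

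On the line $z_1-z_2=1$, the spherical function is a coefficient of a representation induced from a character of the maximal parabolic subgroup whose Levi factor contains the $\SL_2(\R)$ of the root $t_1-t_2$. As $\chi$ is nontrivial on the rotations in this $\SL_2(\R)$, it does not occur in that representation. So $R$ vanishes on this line. By $W$-invariance, $R$ is a positive multiple of
\[
(1-(z_1+z_2)^2)\,(1-(z_1-z_2)^2).
\]
Positive definiteness also gives $\bar z\in Wz$. So $z$ is real, or $z_2=\bar z_1$, or $a_2=0$. In the first case $R(z)\ge0$ gives $a_1+a_2\le1$ or $a_2\le a_1-1$. In the second it gives $a_1+a_2\le1$. Since $n\ge4$, the claim follows in all three cases.

Thus $|\varphi_z|\le\varphi_{\rho-(1,1)}$, which lies in $L^r(H)$ for $r>n$ by \eqref{eq-sph}. Decomposing a representation into irreducibles completes the proof.
\end{proof}

\begin{theorem}\label{thm-sharp}
Let $H=\SO_0(n,2)$ with $n\ge4$, and let $2<p<\infty$.
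\begin{enumerate}
\item If $p\le2n/(n-1)$, then $\nu_p$ belongs to a compatible triple with the reduced norm of every group acting properly on a locally finite tree.
\item If $p>2n/(n-1)$, then $\nu_p$ commutes with no norm of any non-amenable group.
\end{enumerate}
In particular, for a non-abelian free group $G$, the symmetric imprimitivity theorem holds for $(\mu,\nu_p)$ if and only if $\mu$ is reduced and $p\le2n/(n-1)$.
\end{theorem}
\begin{proof}
Part (1) follows from Theorem~\ref{thm-main} and Lemma~\ref{lem-q}. In (2) we can choose $s$ with $1/2<s<1$ and $s<(1-2/p)n/2$. The function $\varphi_{(s,0)}$ is positive definite, because it is obtained by unitary induction from the complementary series of the Levi factor $\SO_0(n-1,1)$, which exists for $0<s<(n-2)/2$. It lies in $L^p(H)$ by \eqref{eq-sph}, since $\rho(t)\ge nt_1/2$.

The subgroup $L=\SO_0(n,1)$ has split torus $\{\exp(t,0)\}$, along which $\varphi_{(s,0)}$ is at least a constant times $e^{(s-n/2)t}$. Tempered coefficients of $\SO(n)$-fixed vectors are $O((1+t)e^{-(n-1)t/2})$ by \cite{CHH}. Since $s>1/2$, the representation giving $\nu_p$ is not tempered on $L$. By Proposition~\ref{prop-SO}, $\nu_p$ commutes with no non-universal norm. Corollary~\ref{cor-class}(1) excludes the universal ones. The last statement follows from Theorem~\ref{thm-general}(2) and Corollary~\ref{cor-class}.
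\end{proof}

The following problems remain open.

\begin{question}
(1) Can two exotic norms commute? In all our examples one norm is reduced.

(2) Among the non-compact simple Lie groups with finite centre, those with property (T) have exotic norms commuting with the reduced norm of $\FF_2$, and $\SO_0(n,1)$ has none. What happens for $\mathrm{SU}(n,1)$? The proof of Proposition~\ref{prop-SO} applies whenever some cocompact lattice maps onto $\FF_2$.
\end{question}

\end{document}
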